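\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[title]{appendix}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\bp}{\mathbf p}

\title{Duration of the plateau at resonance in non-integrable EMRIs\\
and the error of flux-driven inspirals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When an EMRI in a deformed Kerr field crosses a resonant island, the ratio of two
of its frequencies forms a plateau. Eleni and Apostolatos found numerically, in a
Newtonian analogue, that the plateau is 2 to 3.5 times longer under an instantaneous
dissipative force than under the corresponding averaged losses of energy and angular
momentum. We derive the mean duration of the plateau, to leading order in the
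deformation and the dissipation, in both the Newtonian and the Kerr problem. When the
resonance cannot trap the orbit, the enhancement factor is a ratio of explicit
quadratures and does not depend on the deformation. It is caused by a spurious secular
drift of the Carter constant in the averaged scheme. In the weak field we obtain the
factor in closed form, determine when it exceeds unity, and show that it is unbounded.
The scheme used in relativistic studies is a different one, and it can err in the
opposite direction. For nearly circular orbits of inclination $\iota$ at the $2:3$
resonance of a deformed Schwarzschild black hole, the true plateau is only
$|44\cos\iota-5|/39$ of the computed one. Two linear friction terms remove the error.
\end{abstract}

\section{Introduction}

Extreme mass ratio inspirals (EMRIs) will allow LISA \cite{LISA} to follow a compact
object through a very large number of orbits close to a massive black hole. If the
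black hole is described by the Kerr metric, its geodesics are integrable, because the
Carter constant $Q$ \cite{Carter} is conserved together with the energy $E$ and the
axial angular momentum $L$. A generic deformation destroys $Q$ and replaces the resonant
tori by chains of Birkhoff islands. While radiation reaction carries an orbit through
such a chain, the ratio of its radial and polar frequencies stays fixed. This plateau was
proposed as a test of the Kerr hypothesis in Refs.~\cite{ALC,LAC}, and its usefulness
depends on how long it lasts.

The self-force in a deformed background is not known. Numerical studies have therefore
prescribed the averaged losses of $E$ and $L$ and left the remaining variables to the
geodesic equations \cite{LAC,LW,DK,SLZ}. Refs.~\cite{LW,DK} point out that no law is
imposed on the Carter-like constant, and Ref.~\cite{DK} expects the omission to matter
little over short evolutions. Ref.~\cite{MKL} compared averaged losses with an
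instantaneous force in an electromagnetic analogue and found qualitative agreement.
Eleni and Apostolatos \cite{EA} made the comparison in the perturbed Euler problem, a
Newtonian analogue of a deformed Kerr field. Their mean crossing times were 2 to 3.5
times longer under the instantaneous force, and they suggested that the relativistic
estimates might likewise be too short.

On the analytic side, motion near a resonance is known to reduce to a pendulum with a
torque \cite{AKN}. This reduction was applied to EMRIs in Refs.~\cite{vdM,Pan}.
Ref.~\cite{Pan} estimates the crossing time, in order of magnitude, as the width of the
island divided by the rate of drift. Recent work stresses that the width alone does not
fix this time \cite{Xu}. We know of no derivation of the enhancement factor, or of the
drift that the flux-driven schemes actually produce.

In the present work we supply both. We compute the drift of each scheme, and we prove a
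formula for the mean duration of the plateau that allows the force to depend on the
resonant phase. Together they determine the enhancement factor at any resonance that is
opened at first order in the deformation. They also show how to correct the averaged
evolution. All our results are analytic.

Section 2 puts the Euler and Kerr problems in a common form, and Section 3 describes the
islands of the perturbed field. Section 4 defines the evolution schemes, whose drifts are
computed in Section 5. Section 6 derives the duration of the plateau. In Section 7 we
compare the schemes and draw our conclusions.

\section{The Euler and Kerr problems}

We set the gravitational constant and the central mass equal to one, and in Kerr also
the speed of light. A dot denotes $d/d\tau$, where $\tau$ is the Newtonian time or the
proper time. In the oblate Euler problem \cite{EA0,EA} we write $r=a\xi$ and
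$\cos\theta=\eta$, where $\xi,\eta$ are the spheroidal coordinates. In Kerr we use
Boyer--Lindquist coordinates. In both problems the motion of $q=(r,\theta)$, with momentum
$\bp=(p_r,p_\theta)$ per unit mass, is generated by
\begin{equation}\label{H0}
H_0=\frac{\Delta p_r^2+p_\theta^2-X(r)-Y(\theta)}{2\Sigma},\qquad
\Sigma=r^2+a^2\cos^2\theta,
\end{equation}
on the shell $H_0=0$, with $E$ and $L$ as parameters. For the Euler field
\begin{equation}
\Delta=r^2+a^2,\qquad X=2Er^2+2r-\frac{L^2r^2}{\Delta},\qquad
Y=2Ea^2\cos^2\theta-L^2\cot^2\theta .
\end{equation}
For Kerr, $H_0=\frac12(g^{\alpha\beta}p_\alpha p_\beta+1)$, $\Delta=r^2-2r+a^2$, and
\begin{equation}
X=\frac{[E(r^2+a^2)-aL]^2}{\Delta}-r^2-(L-aE)^2,\qquad
Y=(E^2-1)a^2\cos^2\theta-L^2\cot^2\theta .
\end{equation}
On the shell the variables separate:
\begin{equation}\label{sep}
\cR\equiv\Delta p_r^2=X-Q,\qquad \Theta\equiv p_\theta^2=Y+Q .
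\end{equation}

We consider bound orbits with $L>0$, $Q>0$ and simple turning points, the radial ones
being $0<r_p<r_a$. They lie on tori with actions $J=(J_r,J_\theta)$, angles $w$ and
frequencies $\omega=\partial H_0/\partial J$. The problem is also separable off the
shell, so $w$ and $I=(J_r,J_\theta,E,L)$ are smooth coordinates near such a torus. The
rotation number, and the torus average of a function even in the momenta, are
\begin{equation}\label{avg}
\nu=\frac{\omega_r}{\omega_\theta}
=\frac{\int d\theta/\sqrt\Theta}{\int dr/\sqrt{\Delta\cR}},\qquad
\av F=\frac{\iint F\,\Sigma\,(\Delta\cR\Theta)^{-1/2}\,dr\,d\theta}
{\iint\Sigma\,(\Delta\cR\Theta)^{-1/2}\,dr\,d\theta},
\end{equation}
where the integrals run between the turning points. The momentum $\bp$ vanishes at four
points of each torus, which we call its corners. They lie on the curve of zero velocity
(CZV).

\section{The perturbed field and its resonant islands}

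Let the potential or the metric receive a smooth, stationary and axisymmetric
perturbation, such that
\begin{equation}
H=H_0+\epsilon H_1+O(\epsilon^2)=\tfrac12|\bp|^2+V_{\rm eff}(q;E,L).
\end{equation}
The norm is that of the metric of the $(r,\theta)$ plane. The central point mass of
Ref.~\cite{EA} and the Manko--Novikov deformation are of this kind.

Consider a torus $I_*$ on which $k\cdot\omega=0$, with $k=(k_r,k_\theta)$ coprime
integers. We introduce the resonant angle, the detuning and their scaled counterparts:
\begin{equation}
\psi=k\cdot w,\qquad \sigma=k\cdot\omega(I)=k_r\omega_\theta(\nu-\nu_*),\qquad
y=\sigma/\sqrt\epsilon,\qquad \hat\tau=\sqrt\epsilon\,\tau .
\end{equation}
The torus is filled with closed orbits labelled by $\psi$. We write $\av{F}_\psi$ for
the time average along one of them; its mean over $\psi$ is $\av F$. Since
$\dot J=-\epsilon\,\partial_wH_1$ to first order, the perturbation contributes
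$-\epsilon U'(\psi)$ to $\av{\dot\sigma}_\psi$, where
\begin{equation}
U(\psi)=(k\cdot\partial_J\sigma)\av{H_1}_\psi .
\end{equation}
We assume throughout that $U$ is not constant. This is the generic case, in which the
width of the islands scales as $\sqrt\epsilon$, as was measured for the $2:3$ resonance
in Ref.~\cite{EA}.

To leading order the chain of islands is the libration region of the pendulum with
potential $U$ \cite{AKN}:
\begin{equation}\label{island}
\tfrac12y^2<D(\psi),\qquad D=\max U-U .
\end{equation}
We define the duration of the plateau as the time spent in this region. Nothing below
changes if its boundary is displaced in the $(\psi,y)$ plane by an amount that vanishes
with $\epsilon$, for instance to allow for a thin chaotic layer. The width of the region
in $\nu$, averaged over $\psi$, is
\begin{equation}\label{width}
\overline{\Delta\nu}=\frac{\sqrt\epsilon}{\pi|k_r|\omega_\theta}
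\int_0^{2\pi}\sqrt{2D}\,d\psi .
\end{equation}
For a sinusoidal $U$ this is $2/\pi$ times the maximal width.

\section{Inspirals}

We compare three ways of driving an orbit through the resonance.

\emph{Scheme S (self-force).} The particle feels a stationary and axisymmetric force of
order $\delta$, which is a smooth function of its position and velocity and preserves
$H=0$. We regard the leading gravitational self-force as such a function, evaluated on
the osculating geodesic. The forces used in Ref.~\cite{EA} are, per unit mass,
$-\delta f\mathbf v$ with
\begin{equation}\label{forces}
f_1=1,\qquad f_2=a\sin\theta/r .
\end{equation}
We denote the averaged losses on the torus $I_*$ by $\dot E_*=\langle\dot E\rangle_{\rm S}$
and $\dot L_*=\langle\dot L\rangle_{\rm S}$. In all other schemes $E$ and $L$ vary
linearly in $\tau$ at these rates.

\emph{Scheme R (rescaling).} This is the averaged scheme of Ref.~\cite{EA}. The position
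$q$ and the direction of $\bp$ obey the conservative equations with the current $E$ and
$L$, while $|\bp|$ is fixed by $H=0$. The additional force is therefore parallel to
$\bp$, and $\dot H=0$ determines its size:
\begin{equation}\label{R}
\dot q=\partial_\bp H,\qquad \dot\bp=-\partial_qH+\lambda\bp,\qquad
\lambda=-\frac{\dot E_*\,\partial_EV_{\rm eff}+\dot L_*\,\partial_LV_{\rm eff}}{|\bp|^2}.
\end{equation}

\emph{Scheme P (parameters).} The functions $E(\tau)$ and $L(\tau)$ are inserted in the
reduced geodesic equations, with no further change:
\begin{equation}\label{P}
\dot q=\partial_\bp H,\qquad \dot\bp=-\partial_qH .
\end{equation}
This is the scheme of Ref.~\cite{SLZ}, and the continuous proper-time form of the
prescription of Refs.~\cite{LAC,DK}. We consider it in the relativistic problem only.

Scheme R is singular on the CZV, but it has an exact conservation law that controls the
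singularity. Let $dA$ be the area element of the $(r,\theta)$ plane and $\vartheta$ the
direction of $\bp$ in an orthonormal frame. Since
$d^2q\,d^2p=dA\,d\vartheta\,d(|\bp|^2/2)$, the Liouville measure of the shell is
$dA\,d\vartheta$, whatever the values of $E$ and $L$. At every instant the vector field of
scheme R in the variables $(q,\vartheta)$ is that of a conservative problem. Hence
\emph{scheme R preserves the measure $dA\,d\vartheta$}.

In particular, suppose that the allowed region is compact and free of singularities, and
that its area $A(\tau)$ shrinks. The orbits that survive until $\tau$ have measure at most
$2\pi A(\tau)$, so a fraction of at least $1-A(\tau)/A(0)$ has run into the CZV. This
event has zero measure at constant $E$ and $L$ \cite{EA}, but not when losses are imposed.
Appendix A shows that it is rare during a single resonance crossing.

\section{Orbital drift from averaged losses}

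In this section $\epsilon=0$, and the torus need not be resonant. Regarding $\nu$ as a
function of $(E,L,Q)$, we have for schemes S and R
\begin{equation}\label{nudot}
\av{\dot\nu}=\dot E_*\,\partial_E\nu+\dot L_*\,\partial_L\nu
+\langle\dot Q\rangle\,\partial_Q\nu .
\end{equation}
The two drifts can thus differ only through $\langle\dot Q\rangle$.

\subsection{The rescaling scheme}

Write $\dot X_*=\dot E_*\partial_EX+\dot L_*\partial_LX$, and likewise $\dot Y_*$.
Eq.~\eqref{R} becomes $2\lambda=(\dot X_*+\dot Y_*)/(\cR+\Theta)$. The Hamiltonian part of
the motion conserves $Q=p_\theta^2-Y$, so $\dot Q=2\lambda\Theta-\dot Y_*$, and
\begin{equation}\label{QR}
\langle\dot Q\rangle_{\rm R}=\av{\frac{\dot X_*\Theta-\dot Y_*\cR}{\cR+\Theta}} .
\end{equation}
The scheme therefore imposes its own law on the Carter constant, fixed by $\dot E_*$ and
$\dot L_*$ alone.

Nearly equatorial orbits show that this law is wrong, even in the strong field. Put
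$\cos\theta=\cos\theta_{\min}\sin u$ and let $Q\to0$, approaching an eccentric equatorial
orbit. Then $\dot Y_*=O(Q)$. Up to relative errors $O(Q)$, we have $\Sigma=r^2$ and
$\Theta=Q\cos^2u$, with $u$ uniformly distributed. The mean of
$Q\cos^2u/(\cR+Q\cos^2u)$ over $u$ is $1-\zeta$, where
\begin{equation}
\zeta(r)=\sqrt{\cR/(\cR+Q)} .
\end{equation}
Since $\int r^2dr/\sqrt{\Delta\cR}=\pi/\omega_r+O(Q)$, we find
\[
\langle\dot Q\rangle_{\rm R}=\frac{\omega_r}{\pi}\int_{r_p}^{r_a}
\frac{r^2\dot X_*}{\sqrt\Delta}
\left(\frac1{\sqrt\cR}-\frac1{\sqrt{\cR+Q}}\right)dr+O(Q).
\]
The integral is dominated by the turning points. There $dr=d\cR/X'$, and the integral of
the bracket over $0<\cR<\infty$ is $2\sqrt Q$. The turning points of the equatorial orbit
move at the rates $\dot r_{p,a}=-\dot X_*/X'$, so
\begin{equation}\label{eq}
\langle\dot Q\rangle_{\rm R}=\frac{2\omega_r}{\pi}\sqrt Q\;
\frac{d}{d\tau}\int_{r_p}^{r_a}\frac{r^2\,dr}{\sqrt\Delta}+O(Q).
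\end{equation}
A smooth reflection-symmetric force gives instead $\langle\dot Q\rangle_{\rm S}=O(Q)$,
because $Q$ is quadratic in the displacement from the equatorial plane. Both rates are
proportional to $\delta$. Their disagreement therefore survives the adiabatic limit, and
it is present away from resonances too.

\subsection{Spherical backgrounds}

For $a=0$ the polar average in Eq.~\eqref{QR} is elementary at every inclination $\iota$.
Let $\ell^2=Q+L^2$, $c=\cos\iota=L/\ell$ and $s=\sin\iota$. We have $X=Z-L^2$, with
$Z=2Er^2+2r$ in the Kepler problem, and $Z=r^2(E^2/N-1)$, $N=1-2/r$, in Schwarzschild.
Eq.~\eqref{QR} gives
\begin{equation}\label{l2}
2\ell\langle\dot\ell\rangle_{\rm R}
=\av{\dot E_*\,\partial_EZ\,\frac{\Theta}{\cR+\Theta}
+\frac{2L\dot L_*}{\sin^2\theta}\,\frac{\cR}{\cR+\Theta}} .
\end{equation}
With $\cos\theta=s\sin u$, the angle $u$ is exactly uniform and independent of $r$, and
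\[
\Theta\sin^2\theta=Q\cos^2u,\qquad
(\cR+\Theta)\sin^2\theta=m_1^2\cos^2u+m_2^2\sin^2u ,
\]
where $m_1^2=\cR+Q$ and $m_2^2=c^2\cR$. The means of $1$ and of $\cos^2u$, divided by the
last expression, are $1/(m_1m_2)$ and $1/[m_1(m_1+m_2)]$. Using $m_2/m_1=c\zeta$ and
$m_1^2-m_2^2=s^2Z$, we obtain
\[
\av{\frac{\Theta}{\cR+\Theta}}_u=\frac{\ell^2}{Z}(1-c\zeta),\qquad
\av{\frac{\cR}{(\cR+\Theta)\sin^2\theta}}_u=\frac\zeta c .
\]
A force parallel to the velocity leaves the orbital plane fixed, and by symmetry so does
the gravitational self-force in Schwarzschild. In these cases
$\langle\dot\ell\rangle_{\rm S}/\ell=\dot L_*/L$, and Eq.~\eqref{l2} yields
\begin{equation}\label{Ggen}
G\equiv\frac{\langle\dot\ell\rangle_{\rm R}}{\langle\dot\ell\rangle_{\rm S}}
=1+\av{(1-c\zeta)\left(\frac{L\dot E_*}{\dot L_*}\,\frac{\partial_EZ}{2Z}-1\right)} .
\end{equation}

In the Kepler problem the radial average is elementary too. Let $\alpha$ be the semi-major
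axis, $e$ the eccentricity, $j=\sqrt{1-e^2}$, and
\begin{equation}
\gamma=\frac{\alpha L\dot E_*}{\dot L_*}=\frac{\dot\alpha/2\alpha}{\dot\ell/\ell}.
\end{equation}
Since $\ell^2=\alpha j^2$, a force that removes angular momentum has $\gamma\ge1$ exactly
when it does not increase $e$. Put $r=\alpha(1-e\cos\chi)$. The weight of the average is
$(1-e\cos\chi)\,d\chi/2\pi$, and
\[
\frac{\partial_EZ}{2Z}=\alpha\,\frac{1-e\cos\chi}{1+e\cos\chi},\qquad
\zeta=\frac{e|\sin\chi|}{\sqrt{e^2\sin^2\chi+j^2s^2}} .
\]
Averaging over $\chi$ and $\pi-\chi$ turns $(1-e\cos\chi)^2/(1+e\cos\chi)$ into
$4/(1-e^2\cos^2\chi)-3$. Therefore
\begin{equation}\label{G}
G=1+4(B_2-B_1)+(\gamma-1)(4B_2-3B_1),
\end{equation}
where
\begin{align}
B_1&=\frac2\pi\int_0^{\pi/2}(1-c\zeta)\,d\chi
=1-\frac{2c}{\pi}\arctan\frac{e}{js},\\
B_2&=\frac2\pi\int_0^{\pi/2}\frac{(1-c\zeta)\,d\chi}{1-e^2\cos^2\chi}
=\frac1j\left(1-\frac2\pi\arctan\frac{ec}{s}\right).
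\end{align}
Both integrals follow from the substitution $e\cos\chi=\sqrt{1-j^2c^2}\,\sin x$, for which
$\zeta\,d\chi=-dx$ and $0\le\tan x\le e/(js)$. The integral forms show that $B_2>B_1>0$.
Hence
\begin{equation}\label{G1}
G>1\qquad\text{for all }\ 0<e<1,\quad 0<\iota<\pi/2,\quad \gamma\ge1 .
\end{equation}
Moreover $G\to\infty$ as $e\to1$ at fixed $\iota$.

As a test, Eq.~\eqref{G} gives $G-1\simeq2s[4\gamma e^2+(\gamma-1)j^2]/(\pi ej)$ for small
$s$. The same expression follows from Eq.~\eqref{eq}, whose integral equals $2\alpha^2e$
in the Kepler problem.

\subsection{The parameter scheme and its correction}

Scheme P is a Hamiltonian system with slowly varying parameters. The time-dependent
transformation to $(w,J)$ adds to $H_0$ a periodic function of $w$, whose gradient has zero
mean. This is the usual adiabatic invariance of the actions \cite{AKN}:
\begin{equation}\label{JP}
\langle\dot J_r\rangle_{\rm P}=\langle\dot J_\theta\rangle_{\rm P}=0 .
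\end{equation}
The rest mass drifts instead. Write $H_0=(1-\mu^2)/2$. From $\partial_EH_0=-\dot t$ and
$\partial_LH_0=\dot\phi$ we obtain, at $\mu=1$,
\begin{equation}\label{mu}
\dot\mu_*\equiv\av{\dot\mu}_{\rm P}
=\langle\dot t\rangle\dot E_*-\langle\dot\phi\rangle\dot L_* .
\end{equation}
The osculating geodesic depends only on the ratios $J_r/\mu$, $J_\theta/\mu$ and $L/\mu$.
If we now regard $\nu$ as a function of $(J_r,J_\theta,L)$ on the shell, it follows that
\begin{equation}\label{nuP}
\av{\dot\nu}_{\rm P}=\dot L_*\,\partial_L\nu
-\dot\mu_*\left(J_r\partial_{J_r}+J_\theta\partial_{J_\theta}+L\,\partial_L\right)\nu .
\end{equation}

Eq.~\eqref{JP} suggests a correction, which we call \emph{scheme A (actions)}. We add to
scheme P two friction terms with constant coefficients:
\begin{equation}\label{A}
\dot p_i=-\frac{\partial H}{\partial q^i}+\lambda_ip_i,\qquad
\lambda_i=\frac{\langle\dot J_i\rangle_{\rm S}}{J_i},\qquad
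i=r,\theta\quad\text{(no sum)} .
\end{equation}
The transformation to $(w,J)$ is canonical, so
$\partial J_n/\partial p_i=\partial q^i/\partial w^n$. The $i$-th term thus contributes
$\lambda_ip_i\,\partial q^i/\partial w^n$ to $\dot J_n$. By separability, $p_i\,dq^i$ is a
closed form on the torus, with period $2\pi J_i\delta_{in}$ along the $n$-th cycle. Hence
$\langle\dot J_n\rangle_{\rm A}=\lambda_nJ_n$. All four components of $I$ now have the
correct mean rates, and
\begin{equation}\label{nuA}
\av{\dot\nu}_{\rm A}=\av{\dot\nu}_{\rm S},\qquad \av{\dot\mu}_{\rm A}=0 .
\end{equation}
Scheme A is regular on the CZV. It needs no action-angle transformation during the
integration. Its only additional input is $\langle\dot Q\rangle_{\rm S}$ in the
\emph{unperturbed} field, which is known for Kerr \cite{Sago}.

\section{The duration of the plateau}

We now let $\epsilon\to0$ with $\kappa=\delta/\epsilon$ fixed. For each scheme, let
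$\delta\,b(\psi)$ be the value of $\av{\dot\sigma}_\psi$ in the unperturbed field. The
mean $\bar b$ of $b$ satisfies
\begin{equation}\label{bbar}
\delta\,\bar b=k_r\omega_\theta\av{\dot\nu} .
\end{equation}
We assume that $\bar b\ne0$, and choose the sign of $k$ so that $\bar b<0$. Appendix A
proves that, in all four schemes, the motion on bounded intervals of $\hat\tau$ converges to
\begin{equation}\label{pend}
\frac{d\psi}{d\hat\tau}=y,\qquad \frac{dy}{d\hat\tau}=-W'(\psi),\qquad
W(\psi)=U(\psi)-\kappa\int_0^\psi b(\psi')\,d\psi' .
\end{equation}
For smooth forces this is the known pendulum with a torque \cite{AKN,vdM,Pan}. The
singular scheme R needs an additional argument.

We take $\psi$ on the real line. Then $\cE=y^2/2+W$ is conserved, and
$W(\psi+2\pi)=W(\psi)+\Pi$ with $\Pi=2\pi\kappa|\bar b|$. An incoming orbit arrives from
$\psi=-\infty$, turns at the first point where $W=\cE$, and goes back. It passes twice
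through every $\psi$ at which $\cE$ exceeds
\[
W^*(\psi)=\max_{\psi'\le\psi}W(\psi') .
\]
By Eq.~\eqref{island} it is inside the island when $\cE<W+D$. Its scaled plateau duration
is therefore
\begin{equation}\label{TE}
\hat T(\cE)=2\int_{-\infty}^{\infty}
\frac{\mathbf 1\{W^*<\cE<W+D\}}{\sqrt{2(\cE-W)}}\,d\psi .
\end{equation}
The integrand is invariant under $(\psi,\cE)\to(\psi+2\pi,\cE+\Pi)$, so $\hat T$ has period
$\Pi$. This accounts for a recurrent dependence on the initial position, such as that seen
in Refs.~\cite{LAC,EA}. At fixed initial phase, the pattern repeats whenever the initial
$\sigma^2$ increases by $4\pi\delta|\bar b|$.

To define the mean duration, we start the orbits on the shell with the $E$ and $L$ of the
resonant torus. We take $w$ uniform, with $0\le\psi<2\pi$, and $y>0$. We take $\cE$ uniform
in an interval of length $\Pi$ lying above $W^*(2\pi)+\max D$. A broad smooth distribution
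of initial detunings leads to the same mean, since it spreads $\cE$ uniformly modulo $\Pi$.

By the same invariance, integrating Eq.~\eqref{TE} over one period of $\cE$ and all $\psi$
is equivalent to integrating over one period of $\psi$ and all $\cE$. The integral over
$\cE$ is then immediate. Together with Appendix A this proves the following law.

\medskip\noindent
\emph{Let $\bar T$ be the mean time spent in the island during
$0\le\tau\le\hat\tau_1/\sqrt\epsilon$. For each of the schemes S, R, P and A with
$\bar b\neq0$, and for every $\kappa>0$,}
\begin{equation}\label{law}
\lim_{\hat\tau_1\to\infty}\ \lim_{\epsilon\to0}\ \sqrt\epsilon\,\bar T
=\frac{1}{\pi\kappa|\bar b|}\int_0^{2\pi}
\left[\sqrt{2D}-\sqrt{2(W^*-W)}\right]_+d\psi ,
\end{equation}
\emph{where $[x]_+=\max(x,0)$.}
\medskip

The right side is the accessible area of the island divided by the flux of orbits through
the resonance. Identities of this type are familiar in transport theory \cite{Meiss}.

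\subsection{Free crossings}

We call the crossing \emph{free} if $W'>0$ everywhere, so that the pendulum has no well in
which an orbit could be trapped. If $b$ has no zero, the crossing is free for all
$\kappa>\max|U'/b|$. In a free crossing all orbits leave within a bounded scaled time, and
$W^*=W$. Eqs.~\eqref{width}, \eqref{bbar} and \eqref{law} give
\begin{equation}\label{free}
\bar T=\frac{\overline{\Delta\nu}}{|\av{\dot\nu}|}\,[1+o(1)] .
\end{equation}
This holds all the way down to the trapping threshold, and not only for fast crossings.
The dependence of the force on the resonant phase changes the individual durations
\eqref{TE}, but it drops out of their mean.

\subsection{Slow crossings}

Now let $\kappa\to0$ in Eq.~\eqref{law}. Suppose that $U$ attains its maximum only at
$\psi=0$ modulo $2\pi$, with $U''(0)=-\Lambda^2<0$. Put $g=-\int_0^\psi b$. Since $D$ is
quadratic near its zeros and $g$ is Lipschitz, $W^*=\max U+O(\kappa^2)$ for
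$0\le\psi\le2\pi-C\sqrt\kappa$, with $C$ a large constant. On this interval
$W^*-W=D-\kappa g+O(\kappa^2)$.

On $[0,\pi]$ the integrand of Eq.~\eqref{law} is $O(\kappa)$, because $g=O(\psi)$. With
$x=2\pi-\psi$, it equals $\Pi/(\Lambda x)+O(\kappa+\kappa^2/x^3)$ for
$C\sqrt\kappa\le x\le\pi$, and it is $O(\sqrt\kappa)$ for smaller $x$. The right side of
Eq.~\eqref{law} is therefore
\begin{equation}\label{slow}
\Lambda^{-1}\ln(1/\kappa)+O(1),
\end{equation}
whose leading term is the same for all schemes.

\section{Comparison of the schemes and conclusions}

The width $\overline{\Delta\nu}$ is common to all schemes. For free crossings,
Eq.~\eqref{free} thus gives the enhancement factor
$\rho=\lim\bar T_{\rm S}/\bar T_{\rm scheme}$ as the ratio of the drifts:
\begin{equation}\label{main}
\boxed{\;
\rho_{\rm R}=\left|1+\frac{\partial_Q\nu}{\av{\dot\nu}_{\rm S}}
\left(\av{\frac{\dot X_*\Theta-\dot Y_*\cR}{\cR+\Theta}}
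-\langle\dot Q\rangle_{\rm S}\right)\right|,\qquad
\rho_{\rm P}=\left|\frac{\av{\dot\nu}_{\rm P}}{\av{\dot\nu}_{\rm S}}\right|,\qquad
\rho_{\rm A}=1\;}
\end{equation}
with the drifts given by Eqs.~\eqref{nudot} and \eqref{nuP}. This is our main result. It
holds in the strong field of both the Euler and the Kerr problem. It involves only the
unperturbed torus and the force, and does not depend on $\kappa$ or on the form of $H_1$.
For slow crossings Eq.~\eqref{slow} shows that the factors tend to one. Between the two
regimes they follow from Eq.~\eqref{law}.

We evaluate Eq.~\eqref{main} in three limits. In each of them $b(\psi)/\bar b\to1$
uniformly, provided the limiting drift is not zero, so the crossings are indeed free for
large enough $\kappa$. In the two weak-field limits the reason is that $|k|\to\infty$, and
the closed orbits become equidistributed on the torus. In the nearly circular limit the
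reason is that the rates cease to depend on the radial phase.

\subsection{The Euler field at large distances}

The quadrupole moment of the Euler field is $-a^2$. The classical rate of advance of the
pericentre around an oblate body \cite{Brouwer} then gives
\begin{equation}
\nu=1-\frac{3a^2}{4\ell^4}\left(\frac{5L^2}{\ell^2}-1\right)+O(a^4).
\end{equation}
This expansion may be differentiated, because the quadratures \eqref{avg} are analytic in
their parameters. To leading order in $a$,
\[
\av{\dot\nu}=\frac{3a^2}{2\ell^4}
\left[(15c^2-2)\frac{\langle\dot\ell\rangle}{\ell}-5c^2\frac{\dot L_*}{L}\right],
\]
with the rates taken from the Kepler problem. Hence, for any force $-\delta f\mathbf v$
and $5c^2\ne1$,
\begin{equation}\label{euler}
\rho_{\rm R}\to\left|1+(G-1)\,\frac{15c^2-2}{10c^2-2}\right|
\qquad\text{as }a/r_p\to0\text{ at fixed }e,\iota,
\end{equation}
where $G$ is given by Eq.~\eqref{G} and $\gamma=\alpha\av{fv^2}/\av f$. We have
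$v^2=2/r-1/\alpha$, $\av{1/r}=1/\alpha$ and $\av{1/r^2}=1/(\alpha^2j)$. The forces
\eqref{forces} therefore have $\gamma_1=1$ and $\gamma_2=2/j-1$, and Eq.~\eqref{G1}
applies to both.

It follows that in this limit the plateau is enhanced at every eccentricity if $c^2>1/5$
or $c^2<2/15$. The enhancement disappears as $e\to0$ and grows without bound as $e\to1$.
In the remaining band, $63.4^\circ<\iota<68.6^\circ$, the expression between the bars runs
from $-\infty$ to $1$. There the factor takes every positive value, and the true plateau
can be the shorter one.

The orbit studied in Ref.~\cite{EA} has $a=0.7$, $E=-0.156393$, $L=1.32878$ and
$r_p\simeq0.88$. Eq.~\eqref{sep} gives $Q\simeq0.44$ and $r_a\simeq5.0$, that is
$e\simeq0.70$ and $c^2\simeq0.80$. Then $B_1\simeq0.349$ and $B_2\simeq0.553$, and
Eq.~\eqref{euler} gives
\[
\rho_{\rm R}\simeq2.4\quad(f_1),\qquad \rho_{\rm R}\simeq3.9\quad(f_2).
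\]
With no adjustable parameter, these values are close to the reported range of 2 to 3.5.
The comparison is only indicative. That orbit is not in the weak field, and we have not
established that its crossings are free. Also, Ref.~\cite{EA} computes the losses and
starts scheme R at the entrance of the island, which weights the resonant phases
differently.

\subsection{The Kerr field at large distances}

Here $\nu=1-3/\ell^2+O(\ell^{-3})$ for any spin, so the factors reduce to ratios of the
rates of change of $\ell$. The quadrupole formula \cite{Peters} keeps $\iota$ fixed and gives
\[
\gamma=\frac{1+\frac{73}{24}e^2+\frac{37}{96}e^4}{(1-e^2)\left(1+\frac78e^2\right)}\ge1 .
\]
In scheme P we have $\ell\simeq J_\theta+L$, and $\dot\mu_*$ is smaller than $\dot L_*/L$
by a factor $O(\ell^{-2})$. By Eq.~\eqref{JP}, $\ell$ then changes at the rate
$\dot L_*=c\langle\dot\ell\rangle_{\rm S}$. Thus
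\begin{equation}\label{kerr}
\rho_{\rm R}\to G>1,\qquad \rho_{\rm P}\to\cos\iota<1 .
\end{equation}
For the same binary and the same fluxes, the two schemes err in opposite directions. At
$e=0.7$ and $c^2=0.8$, for example, $\rho_{\rm R}\simeq4.8$ and $\rho_{\rm P}\simeq0.89$.

\subsection{Nearly circular orbits in the strong Schwarzschild field}

Let $p$ be the semi-latus rectum and $\Omega$ the mean angular velocity in the orbital
plane with respect to $t$. We write $\dot\ell$ and $\dot J_r$ for the true mean rates, so that
\begin{equation}\label{first}
\dot E_*=\Omega(\dot\ell+\nu\dot J_r),\qquad \dot L_*=c\,\dot\ell .
\end{equation}
We use two results of Ref.~\cite{AKOP} on gravitational radiation reaction at small $e$.
The rate $\dot e$ is proportional to $e$, and it is negative for $p>6.68$. To leading order,
$J_r=\frac12e^2p^{3/2}(p-6)^{1/2}/[(p-2)(p-3)^{1/2}]$, which increases with both $e$ and
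$p$. Hence $\dot J_r/\dot\ell=O(e^2)$, and this ratio is positive for $p>6.68$.

At $e=0$ we have $\nu^2=1-6/p$ and
$\ell\langle\dot\phi\rangle=\ell\,\Omega\langle\dot t\rangle=1/(p-3)$. Eq.~\eqref{mu} gives
$\ell\dot\mu_*=(1-c)\dot\ell/(p-3)$. Since $\nu$ depends only on $J_r$ and
$\ell=J_\theta+L$, Eq.~\eqref{nuP} leads to
\begin{equation}
\rho_{\rm P}=\left|c-\frac{1-c}{p-3}\right|+O(e^2).
\end{equation}
For scheme R, Appendix B gives, at fixed $\iota>0$,
\begin{equation}\label{schR}
\rho_{\rm R}=1+\frac{4(p-4)^2+p-2}{4(p-3)(p-6)}
\left(\frac32e^2+\nu\frac{\dot J_r}{\dot\ell}\right)+O(e^3).
\end{equation}
The $2:3$ resonance lies at $p=54/5$, where
\begin{equation}\label{23}
\rho_{\rm P}=\frac{|44\cos\iota-5|}{39}+O(e^2),\qquad
\rho_{\rm R}\ge1+\frac{1211}{624}\,e^2+O(e^3).
\end{equation}
No post-Newtonian approximation enters these formulae. At $\iota=60^\circ$ scheme P
overestimates the plateau by a factor $39/17\simeq2.3$. The overestimate diverges as
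$\iota$ approaches $83.5^\circ$. Beyond that inclination the scheme crosses the resonance
in the wrong direction.

\subsection{Conclusions}

In a free crossing the mean plateau does not depend on whether the force is instantaneous
or averaged. It depends on the force only through the secular drift of $\nu$, and the
losses of $E$ and $L$ do not determine that drift. Each flux-driven scheme makes an implicit
choice for the third integral, and Eq.~\eqref{main} measures the resulting error.

For the scheme of Ref.~\cite{EA} this gives an enhancement whose size depends strongly on
the orbit. The enhancement cannot be transferred to relativistic studies that use scheme P.
In both relativistic limits evaluated above, that scheme makes the plateau too long. For
eccentric orbits in the strong field its error follows from Eq.~\eqref{nuP}, and we make no
general claim about its sign. For free crossings, the two terms in Eq.~\eqref{A} remove the
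error in the mean duration.

Our results are of leading order as $\epsilon\to0$ at fixed $\delta/\epsilon$. When the
crossing is not free, a fraction of orbits that vanishes in this limit may be captured for
much longer times \cite{AKN,vdM}. Such sustained resonances are not counted in
Eqs.~\eqref{law} and \eqref{slow}, and their dependence on the scheme remains open.

\begin{appendices}

\section{The limit of small perturbations}

Fix $\kappa$ and $\hat\tau_1$, and let $h=\sqrt\epsilon$. Below, $C$ denotes constants
independent of $\epsilon$. Near the resonant torus every scheme has the form
\begin{equation}\label{aa}
\dot I=\epsilon F_\epsilon(w,I),\qquad \dot w=\omega(I)+\epsilon\,\Gamma_\epsilon(w,I),
\end{equation}
and $\av{\partial_I\sigma\cdot F_0}_\psi=-W'(\psi)$ by the definitions of $U$ and $b$. For
schemes S, P and A, the functions $F_\epsilon$ and $\Gamma_\epsilon$ are smooth and bounded.

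In scheme R the additional vector field is $\lambda\,\bp\cdot\partial_\bp$, with
$|\lambda|\le C\epsilon/|\bp|^2$. The actions are smooth and even in $\bp$, so
$\bp\cdot\partial_\bp J=O(|\bp|^2)$. Hence $F_\epsilon$ is still bounded, while
$|\Gamma_\epsilon|\le C/|\bp|$. Outside any neighbourhood of the corners, $F_\epsilon$
converges uniformly to a continuous function $F_0$. Since the turning points are simple,
$|\bp|$ is comparable to the distance of $w$ from the nearest corner. A closed orbit meets
the corners at finitely many instants at most, so $b$ is continuous by dominated convergence.

In all schemes the bound on $F_\epsilon$ gives $|I-I_*|\le Ch$ for
$\tau\le\hat\tau_1/h$. It also shows that $y$ is uniformly Lipschitz in $\hat\tau$.

\emph{Orbits that approach the CZV.} This step concerns scheme R only. Let
$d=\epsilon^{3/4}$. Initial data with $|\bp|\le2d$ have probability $O(d^2)$. Let $m$ be the
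Liouville measure of the other initial data of the ensemble whose orbits reach $|\bp|=d$
before the time $\hat\tau_1/h$. While $|\bp|\ge d$, the rate of change of $|\bp|$ is at most
$C+C\epsilon/d$, which is bounded. Each of these orbits therefore spends a time of at least
$d/C$ in the set
\[
d<|\bp|<2d,\qquad |I-I_*|\le Ch .
\]
At every instant this subset of the shell has measure $O(hd^2)$. The flow preserves the
measure (Section 4), so integration over time gives
$md/C\le(\hat\tau_1/h)\,O(hd^2)$, that is $m=O(d)$. The density of the ensemble is $O(1/h)$.
The orbits that come within $|\bp|\le d$ thus have probability $O(\epsilon^{1/4})$, and we
set them aside.

\emph{The angles.} On the remaining orbits $\epsilon|\Gamma_\epsilon|\le C\epsilon^{1/4}$,
so $w$ moves with velocity $\omega(I_*)+o(1)$. During a passage near a corner we therefore
have $|\bp|\ge\max(d,|\tau-\tau_c|/C)$ for some instant $\tau_c$. Let $T_0$ be the period of
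the closed resonant orbits. Over a time $T_0$, the integral of $\epsilon|\Gamma_\epsilon|$
is $O(\epsilon|\ln\epsilon|)$. The same bound holds trivially in the other schemes. Summing
over $O(1/h)$ periods gives
\begin{equation}\label{i1}
\psi(\hat\tau)=\psi(0)+\int_0^{\hat\tau}y\,d\hat\tau'+O(h|\ln\epsilon|).
\end{equation}

\emph{The detuning.} During each period the orbit stays within $O(h)$ of the closed orbit
labelled by the current $\psi$. It spends a time $O(x)$ within a distance $x$ of the corners,
where $F_\epsilon$ is bounded. Elsewhere $F_\epsilon\to F_0$ uniformly. Letting
$\epsilon\to0$ and then $x\to0$, we find that $y$ changes in one period by
$hT_0[-W'(\psi)+o(1)]$, uniformly over the periods. Hence
\begin{equation}\label{i2}
y(\hat\tau)=y(0)-\int_0^{\hat\tau}W'(\psi)\,d\hat\tau'+o(1).
\end{equation}

\emph{Convergence.} By Eqs.~\eqref{i1} and \eqref{i2} and the Arzel\`a--Ascoli theorem, every
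sequence of these orbits with fixed initial $(w,y)$ and $\epsilon\to0$ has a subsequence that
converges uniformly to a solution of Eq.~\eqref{pend}. If $\cE$ is not a critical value of
$W$, conservation of $\cE$ determines this solution uniquely. The critical values of the
$C^1$ function $W$ have measure zero, so we have convergence for almost all initial data.

The boundary of the region \eqref{island} has zero area, and
$d\psi\,dy=d\cE\,d\hat\tau$. Almost every limiting orbit therefore spends zero time on this
boundary, and its time inside the island is the limit of the corresponding times at finite
$\epsilon$. All scaled times are bounded by $\hat\tau_1$. Their means converge by dominated
convergence, and the orbits set aside contribute at most $O(\hat\tau_1\epsilon^{1/4})$,
however they are continued. Finally, as $\hat\tau_1\to\infty$ the limiting times increase to
$\hat T(\cE)$, and monotone convergence completes the proof of Eq.~\eqref{law}.

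\section{Expansion at small eccentricity}

With $r=p/(1+e\cos\chi)$ and $\varphi$ the angle in the orbital plane, Schwarzschild
geodesics satisfy \cite{CKP}
\[
E^2=\frac{(p-2)^2-4e^2}{p(p-3-e^2)},\qquad \ell^2=\frac{p^2}{p-3-e^2},\qquad
\frac{d\varphi}{d\chi}=\sqrt{\frac{p}{p-6-2e\cos\chi}} .
\]
In Eq.~\eqref{Ggen} we have $\partial_EZ/2Z=E/(E^2-N)$. Up to $O(e^2)$, the second bracket
there is proportional to $e\cos\chi$, and $\zeta$ is proportional to $e|\sin\chi|$. The term
containing $\zeta$ therefore averages to $O(e^3)$. Using Eq.~\eqref{first} and
$\Omega=\av{\ell/r^2}/\av{E/N}$, we obtain
\[
G=\left(1+\nu\frac{\dot J_r}{\dot\ell}\right)
\frac{\ell^2\av{r^{-2}}\av{(E^2-N)^{-1}}}{\av{N^{-1}}}+O(e^3).
\]
The last fraction equals one at $e=0$. Write $\av{\cos\chi}=\beta e/2+O(e^3)$. The relative
corrections of order $e^2$ to its four factors have the coefficients
\begin{align*}
\ell^2&:\ \frac1{p-3}, &
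\av{(E^2-N)^{-1}}&:\ \frac{2(p-3)^2}{(p-2)^2}-\frac{(p-4)^2}{(p-2)(p-3)}
-\beta\,\frac{p-3}{p-2},\\
\av{r^{-2}}&:\ \beta+\frac12, &
\av{N^{-1}}&:\ \frac{\beta}{p-2}+\frac{2}{(p-2)^2}.
\end{align*}
The terms in $\beta$ cancel, and the rest combine to
$\frac12-\frac{p-6}{p-2}+\frac{2(p-4)}{p-2}=\frac32$. Thus
\begin{equation}\label{Gs}
G-1=\tfrac32e^2+\nu\dot J_r/\dot\ell+O(e^3).
\end{equation}

By Eq.~\eqref{main}, $\rho_{\rm R}-1$ equals $G-1$ times the ratio of
$\partial_\ell\nu|_E$ to $d\nu/d\ell$ along the circular orbits, up to $O(e^4)$. Averaging
$d\varphi/d\chi$ gives $\nu=\sqrt{1-6/p}\,[1-\frac34e^2/(p-6)^2+O(e^4)]$. At $e=0$, therefore,
\[
d\ln\nu=\frac{3\,dp}{p(p-6)}-\frac{3\,d(e^2)}{4(p-6)^2},\qquad
d\ln\ell^2=\frac{(p-6)\,dp}{p(p-3)}+\frac{d(e^2)}{p-3}.
\]
Along the circular orbits $d(e^2)=0$, whereas at fixed $E$
\[
d(e^2)=-\frac{(p-2)(p-6)}{p(p-4)^2}\,dp .
\]
The second choice multiplies $d\ln\nu$ by $1+(p-2)/[4(p-4)^2]$, and $d\ln\ell^2$ by
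$(p-3)(p-6)/(p-4)^2$. The quotient of these two factors, together with Eq.~\eqref{Gs}, gives
Eq.~\eqref{schR}.

\end{appendices}

\end{document}
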